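# Kruskal's theorem with labels is a reflection principle for Π¹₂ bar induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buriola and Weiermann computed the Π¹₁ ordinals of two labelled versions of Kruskal's theorem. We determine both statements up to equivalence over RCA₀ in terms of reflection principles, proving a conjecture of Freund and a conjecture of Pakhomov. We also obtain an exact equivalence for each branching degree n ≥ 2, and show that the bounded-degree Kruskal theorems axiomatize the Π¹₂ consequences of Π¹₂ bar induction.

## 1. Introduction

For a quasi-order Q, let T(Q) be the set of finite ordered trees q[t₁,…,t_k], k ≥ 0, with labels in Q. We have p[s₁,…,s_k] ≼ q[t₁,…,t_l] if either

- p[s₁,…,s_k] ≼ t_j for some j, or
- p ≤ q and there are j₁ < … < j_k with s_i ≼ t_{j_i} for all i.

The statement KT_ℓ(ω) says that T(Q) is a well quasi-order (wqo) whenever Q is. The statement KT_ℓ(n) is its restriction to trees in which each node has at most n children. Requiring embeddings to send leaves to leaves gives equivalent statements, since leaves can be marked in their labels.

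Write **BI** for Π¹₂-BI₀, that is, ACA₀ with transfinite induction for Π¹₂ formulas along arbitrary well-orders. Let BI↾Π¹_k be the set of Π¹_k sentences provable in BI. For a theory T we use two schemes, as in [PL]. Neither includes the axioms of T.

- Π¹₂-RFN(T) is ∀x(Pr_T(φ(ẋ)) → φ(x)) for Π¹₂ formulas φ(x).
- Π¹₂-ωRFN(T) says, for Π¹₂ formulas φ and all sets X, that φ(X) is true if it holds in every countable coded ω-model of T containing X.

### Previous results

Rathjen and Weiermann [RW] proved that the unlabelled Kruskal theorem is equivalent to Π¹₁-RFN(BI). Buriola and Weiermann [BW] related the labelled theorems to well-ordering principles and obtained the ordinals

|RCA₀ + ∀n KT_ℓ(n)| = ϑ(Ω^ω + ω),  |RCA₀ + KT_ℓ(ω)| = ϑ(Ω^{ω+1}).

They deduced that ∀n KT_ℓ(n) does not imply KT_ℓ(ω). They left the classification by reflection principles open, recording conjectures of Freund and Pakhomov [BW, §5.2].

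On the side of reflection, Jäger and Strahm [JS] characterized BI by ω-model reflection. Recently Pakhomov and Lazar [PL] proved conservation theorems and gave an ordinal analysis for iterated reflection principles below full bar induction. I know of no previous proof of either conjecture.

### New results

Let R₀ be 0 = 0. Let R_{n+1} say that every true Π¹₂ statement, with set parameters, holds in a countable coded ω-model of ACA₀ + R_n.

**Main Theorem.** RCA₀ proves the following.

1. For all n ≥ 2: KT_ℓ(n) ↔ Π¹₂-ωRFN(ACA₀ + R_n).
2. (Freund's conjecture) ∀n KT_ℓ(n) ↔ Π¹₂-RFN(BI).
3. (Pakhomov's conjecture) KT_ℓ(ω) ↔ Π¹₂-ωRFN(BI↾Π¹₃).

Moreover:

4. A Π¹₂ sentence is provable in BI if and only if it is provable in RCA₀ + KT_ℓ(n) for some n.

In §8 we show that Π¹₃ in (3) cannot be replaced by any other Π¹_k with k ≥ 2. We also strengthen the separation in [BW] to a separation by an ω-model.

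The proof uses neither collapsing functions nor the results of [BW] and [RW]. Its main step, Proposition 6.3, shows that one additional (n+1)-ary symbol in a lexicographic path order yields ω-models of R_n.

## 2. Models

A *model* is a countable coded ω-model of ACA₀ together with its full satisfaction relation. A model of a statement with parameters is understood to contain those parameters. We write **Mod(T)** for "every set belongs to a model of T".

Over RCA₀, Mod(T) implies ACA₀. For T containing ACA₀, it is equivalent to Π¹₂-ωRFN(T). In one direction, reflect a false formula. In the other, use upward absoluteness of Σ¹₁ formulas.

We use the following standard facts in ACA₀.

- Models satisfy full induction, and satisfaction is closed under logical consequence.
- Arithmetical statements are absolute for models. This includes "M′ is a model and M′ ⊨ φ". If M′ ∈ M, every set of M′ belongs to M.
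- Suppose every set belongs to a coded *jump ideal*, that is, a family closed under join, Turing reducibility and jump. Then ACA₀⁺ holds (ω-jumps exist), so every countable structure has a satisfaction relation. In particular, including satisfaction relations in models does not affect Mod(T).
- A tree without an infinite path is well-ordered by its Kleene–Brouwer order [Si, V.1.3].
- *Overspill:* a Σ¹₁ formula with parameters that holds of all well-orders also holds of some ill-founded linear order [Si, V.1.9].
- Wqos are closed under finite unions and binary products. They are also closed under U ↦ U*, the finite sequences under subsequence embedding. This last statement is Higman's lemma, which is equivalent to ACA₀ over RCA₀ [Si, X.3.22].

Fix a universal Π¹₂ formula π(X) = ∀U∃V π₀(X,U,V), with π₀ arithmetical. Indices and parameters are coded into X. Officially, R_{n+1} is the sentence

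∀X (π(X) → ∃M (M is a model ∧ X ∈ M ∧ M ⊨ R_n ∧ M ⊨ π(X))).

Thus R_{n+1} is obtained by substituting the Gödel number of R_n into one fixed formula, which is Π¹₃ after prenexing. Applying it to trivially true statements shows that R_{n+1} implies Mod(R_n).

The following form of reflexive induction lets us treat all n uniformly. Write □θ for "every model satisfies θ".

**Lemma 2.1.** Let θ(n) have no other free variables. If ACA₀ proves θ(0) and ∀n(□θ(n) → θ(n+1)), then ACA₀ proves ∀n θ(n).

*Proof.* Fix a model M. The assertion that M and all models belonging to M satisfy θ(n) is arithmetical in M. It holds for n = 0. If it holds for n, then each of these models satisfies □θ(n), and hence θ(n+1). By induction it holds for all n. Since M was arbitrary, we have ∀n □θ(n), which gives ∀n θ(n+1). ∎

## 3. From models to Kruskal's theorem

An *alphabet* is a sequence Q = (Q_a)_{a≤ω} of quasi-orders, which we identify with its disjoint union. Let Tm(Q) ⊆ T(Q) consist of the trees in which every node labelled in Q_a, for a < ω, has exactly a children. Labels in Q_ω are unrestricted.

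For an element p of a quasi-order S, put S/p = {r ∈ S : p ≰ r}. If every S/p is wqo, then so is S.

Write Q′ <_a Q if Q′_b = Q_b for all b > a and Q′_a = Q_a/q for some q ∈ Q_a. There is no condition below a. For a ≤ ω+1 define:

- **H_a(Q):** Tm(Q′) is wqo for every wqo alphabet Q′ such that Q′ <_b Q for some b ≥ a.
- **P(a):** Tm(Q) is wqo for every wqo alphabet Q satisfying H_a(Q).

The formula H_a(Q) is Π¹₂. It holds vacuously if Q_b is empty for all b with a ≤ b ≤ ω.

The next proof uses the classical decomposition of trees that omit a given tree; compare [Sch, RW].

**Lemma 3.1 (ACA₀).** Every model satisfies P(0).

*Proof.* We may argue in ACA₀ with full induction. Let Q be wqo and assume H₀(Q). We show by induction on t that Tm(Q)/t is wqo.

Let t = q[t₁,…,t_k] with q ∈ Q_a, so k ≤ a. By the induction hypothesis, U = ⋃_i Tm(Q)/t_i is wqo.

Suppose s = p[s₁,…,s_l] ∈ Tm(Q)/t and q ≤ p. The greedy attempt to embed (t₁,…,t_k) into (s₁,…,s_l) fails after some number r < k of matches. It gives a decomposition

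(s₁,…,s_l) = w₀ v₁ w₁ … v_r w_r,

where v₁,…,v_r are the matched trees and w₀,…,w_r ∈ U*.

Obtain Q′ from Q by replacing Q_a with Q_a/q and, for each r < k, replacing Q_r with

Q_r ⊔ (Q_a × (U*)^{r+1}).

The product (U\*)^{r+1} is a suborder of (U\*)\*. Hence Q′ is wqo. Also Q′ <_a Q, so Tm(Q′) is wqo by H₀(Q).

The set Tm(Q)/t is closed under subtrees. Define h: Tm(Q)/t → Tm(Q′) on s = p[s₁,…,s_l] by

- h(s) = p[h(s₁),…,h(s_l)] if q ≰ p;
- h(s) = (p,w₀,…,w_r)[h(v₁),…,h(v_r)] if q ≤ p.

We show by induction on s′ that h(s) ≼ h(s′) implies s ≼ s′. If h(s) embeds into an immediate subtree of h(s′), apply the induction hypothesis. Otherwise the root labels are comparable, so both come from the same clause. For the first clause, apply the induction hypothesis to the children. For the second, the arities r agree, and we get p ≤ p′, w_i ≤ w′_i and v_i ≼ v′_i for all i. Concatenating these embeddings gives s ≼ s′.

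Thus Tm(Q)/t is wqo. ∎

**Lemma 3.2 (ACA₀).** Let a ≤ ω, let Q be a wqo alphabet, and let M be a model of P(a) and H_{a+1}(Q). Then M ⊨ "Tm(Q) is wqo".

*Proof.* For a finite bad sequence σ in Q_a, let Q_a/σ consist of the elements lying above no entry of σ. Let C(σ) say that M satisfies:

> Tm(S) is wqo for every wqo alphabet S with S_a = Q_a/σ and S_b = Q_b for all b > a.

Suppose C(σq) holds for all q ∈ Q_a/σ. Then each such S satisfies H_a(S) in M. Indeed, alphabets S′ <_a S are covered by the statements C(σq), and alphabets S′ <_b S with b > a are covered by H_{a+1}(Q). So P(a) gives C(σ).

The property C is arithmetical in M, and the tree of bad sequences in Q_a is well-founded. Hence C holds of the empty sequence. Take S = Q. ∎

**Lemma 3.3 (ACA₀).** For all n, every model of R_n satisfies P(n).

*Proof.* Call the assertion θ(n). We apply Lemma 2.1. Lemma 3.1 is θ(0).

Assume □θ(n), and argue inside a model of R_{n+1}, where θ(n) then holds. Let Q be a wqo alphabet with H_{n+1}(Q), and let f be an infinite sequence in Tm(Q). By R_{n+1} there is a model M of R_n and H_{n+1}(Q) containing f. By θ(n), M satisfies P(n). By Lemma 3.2, f is good. This proves P(n+1). ∎

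**Proposition 3.4 (ACA₀).** For all n, Mod(R_n) implies KT_ℓ(n). Also, Mod({R_n : n ∈ ℕ}) implies KT_ℓ(ω).

*Proof.* Let S be wqo and let f be an infinite sequence in T(S).

Suppose the trees in f have branching degree at most n. Put Q_a = S for a ≤ n and Q_a = ∅ otherwise. Tagging each label with its number of children turns f into a sequence in Tm(Q). Take a model of R_n containing Q and this sequence. Since H_{n+1}(Q) is vacuous, Lemmas 3.3 and 3.2 show that the tagged sequence is good. Hence so is f.

For the second claim, take a model of all R_n containing S and f. It satisfies ∀n P(n). A wqo alphabet has only finitely many nonempty components, so for such an alphabet H_ω implies H_n for some finite n. Hence the model satisfies P(ω). Apply Lemma 3.2 with a = ω to the alphabet whose only nonempty component is Q_ω = S. ∎

## 4. Path orders

A *signature* is a linear order Σ with an arity function Σ → ℕ. Let L(Σ) be its set of closed terms under the lexicographic path order of Kamin and Lévy (see [BN, §5.4]). That is, s = f(s₁,…,s_k) is less than t = g(t₁,…,t_l) if either

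- (i) s ≤ t_j for some j; or
- (ii) s_i < t for all i, and either f < g, or f = g and (s₁,…,s_k) is lexicographically less than (t₁,…,t_l).

This is a linear order in which proper subterms are smaller and every symbol is strictly monotone in each argument. The usual proofs, by induction on the size of terms, are available in ACA₀.

We write Σ + Σ′ for the ordered sum, with Σ′ on top. The signature [n] has a single symbol, of arity n. For a linear order X, the signature X[n] gives every element of X arity n. We abbreviate Y[0] to Y. Define the Π¹₂ statement

**K(Σ):** L(Σ + Y) is well-ordered for every well-order Y.

If Σ embeds into Σ′, preserving order and arities, then K(Σ′) implies K(Σ).

**Lemma 4.1 (ACA₀).** KT_ℓ(ω) implies K(Σ) for every well-ordered signature Σ. If all arities are at most n, then KT_ℓ(n) suffices.

*Proof.* Regard terms as trees labelled in the well-order Σ + Y. We check by induction that s ≼ t implies s ≤ t. An embedding into an immediate subtree is covered by (i). For an embedding that matches the roots f ≤ g, we have s_i ≤ t_{j_i} < t for all i. If f < g, apply (ii). If f = g, the arities agree, so j_i = i, and either s = t or (ii) applies. Hence a descending sequence of terms is a bad sequence of trees. ∎

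**Lemma 4.2 (ACA₀).** K(Σ + [n+1]) implies K(Σ + [1]). It also implies K(Σ + X[n]) for every well-order X.

*Proof.* Let g be the new (n+1)-ary symbol. For the first claim, translate the new unary symbol by u(t) ↦ g(t,…,t). For the second, map L(Σ + X[n] + Y) into L(Σ + [n+1] + (X + Y)) by

x(t₁,…,t_n) ↦ g(x,t₁,…,t_n).

Both translations are applied recursively and keep all other symbols. By induction on terms they preserve comparisons by (i) and by (ii). In the second translation there are two additional points. A comparison x < x′ of root symbols becomes a lexicographic comparison at the first argument. Also, clause (ii) now requires the constant x to be below the translated right-hand term. This holds because that term is either g(x′,…) with x ≤ x′, or a constant from Y. ∎

**Lemma 4.3 (ACA₀).** Let E = L(Σ + [1] + Y), with new unary symbol u. Let Z be a linear order and h: Z → E strictly increasing. Then substituting u(h(z)) for each constant z ∈ Z embeds L(Σ + Z) into E.

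*Proof.* Use induction on the combined size of s < t. Clause (i), and clause (ii) with both roots in Σ, are immediate. If (ii) applies with the root of s in Σ and t ∈ Z, it applies again after substitution, because u lies above Σ. If s, t ∈ Z, use monotonicity of h and u. ∎

Call Σ *adequate* if it contains a constant o and a binary symbol c. For terms e₁ ≥ … ≥ e_k put

list(e₁,…,e_k) = c(e₁, c(e₂, … c(e_k, o)…)).

**Lemma 4.4 (ACA₀).** The map list is strictly increasing for the lexicographic order on weakly decreasing sequences, where proper initial segments count as smaller.

*Proof.* Let e be lexicographically less than e′. By monotonicity of c we may cancel their common initial segment. Then e′ is nonempty, so o < list(e′). If e is nonempty, all its entries are below e′₁. Working from the last entry of e to the first, clause (ii) shows that the code of each tail of e is below list(e′). ∎

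## 5. One unary symbol yields a model

The next proposition is a path-order analogue of Arai's theorem relating derivatives of normal functions to ω-models [Ar]. We give a direct proof. It uses a search tree in the style of Schütte, and it treats the jump by successive guesses, as in [MM].

**Proposition 5.1 (ACA₀).** If Σ is adequate and K(Σ + [1]) holds, then Mod(K(Σ)) holds.

*Proof.* Fix a set A that computes Σ. We build a coded jump ideal that contains A and satisfies K(Σ). Since A is arbitrary, ACA₀⁺ follows and supplies the satisfaction relation.

**Step 1: a normal form for K(Σ).** A *challenge* is a finite or infinite sequence (Z₀,t₀), (Z₁,t₁), … with the following properties.

- Z_j is a linear order on a nonempty finite initial segment of ℕ, and is a proper suborder of Z_{j+1}.
- On each *block* Z₀, Z₁∖Z₀, Z₂∖Z₁, …, the order agrees with the usual order of ℕ.
- t_j ∈ L(Σ + Z_j) contains a constant from Z_j, and t_{j+1} < t_j.

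A *solution* of an infinite challenge is an infinite descending sequence in ⋃_j Z_j.

Provably in ACA₀, if every infinite challenge has a solution, then K(Σ) holds. To see this, suppose Y is a well-order and (t_j) descends in L(Σ + Y). We may assume that Y is infinite. Replacing t_j by c(y,t_j) for a fixed y ∈ Y, we may assume that each t_j contains a constant from Y. Choose finite sets F₀ ⊊ F₁ ⊊ … ⊆ Y such that F_j contains the Y-constants of t_j. Enumerate their union block by block, each block in increasing order. This gives a challenge with no solution.

Every finite challenge has a canonical extension: add one new element z below all the old ones, and take z as the next term. So every sequence σ of numbers determines a challenge σ^♯ of the same length. Its j-th entry is the pair coded by σ(j) if that pair correctly extends the preceding entries, and is the canonical extension otherwise. The operation ♯ commutes with taking initial segments and fixes challenges.

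For z ∈ Z_j, define a sequence δ_z as follows. Scan the elements that are ≥ z in Z_j, in their numerical order, and record each one that is a new Z_j-minimum. Then δ_z is descending, ends with z, and does not change when j increases. It contains at most one element of each block, so |δ_z| ≤ j+1. Moreover:

(∗) If z < z′ in Z_j, then δ_z properly extends δ_{z′} or is numerically smaller at their first difference.

Indeed, let y be the numerically least element with z ≤ y < z′ in Z_j. The two scans agree before y. The element y is recorded for z but not for z′, and anything recorded later for z′ is numerically greater than y.

**Step 2: the search tree.** List the oracle programs as (Φ_i) for even i, each program occurring infinitely often. We search for functions f₀, f₁, …. The program Φ_i may query A and the functions f_j with j < i; any other query makes it diverge. Put val(0) = 0 and val(1+⟨v,d⟩) = v. Our aims are:

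- for even i, f_i(x) = 0 exactly when Φ_i(x) diverges, and otherwise val(f_i(x)) = Φ_i(x);
- for odd i, f_i solves the challenge (val∘f_{i−1})^♯.

For k ≤ m, a *(k,m)-array* is a tuple s = (m; s₀,…,s_{k−1}), where the *column* s_i is a sequence of length m−i−1. For k ≤ m′ ≤ m, truncating the columns gives a (k,m′)-array s↾m′.

Let i ≤ k be even and d ≤ m. We say that Φ_i(x) *yields v by time d* if it halts with output v within d steps, and each of its queries f_j(y) satisfies j < i and y < d−j−1 and is answered by s_j(y).

The array s is *admissible* if each column s_i satisfies the following.

- Suppose i is even. If s_i(x) = 0, then Φ_i(x) yields nothing by time m. If s_i(x) = 1+⟨v,d⟩ with d ≤ m, then Φ_i(x) yields v by time d.
- Suppose i is odd. If two consecutive entries of s_i both belong to the last order of (val∘s_{i−1})^♯, then they are descending in that order.

Truncation and deletion of final columns preserve admissibility. The admissible (k,k)-arrays, k ∈ ℕ, therefore form a tree S under extension.

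An infinite path through S gives total functions f_i that meet both aims, since any violation would appear at a finite stage. Consider the family of sets computable from A and finitely many f_i. Every program occurs arbitrarily late, so the even columns ensure that this family is a jump ideal. Every infinite challenge in the family is computed by some Φ_i, and is then solved by f_{i+1}. By Step 1 the family satisfies K(Σ).

It remains to show that S has a path.

**Step 3: assigning terms to arrays.** Suppose S has no path. Let Y be S under its Kleene–Brouwer order, in which proper extensions are smaller. Then Y is a well-order. By hypothesis, so is E = L(Σ + [1] + Y).

We assign a term ρ(s) ∈ E to every admissible (k,m)-array s, by recursion on m−k. If m = k, let ρ(s) be the constant s ∈ Y. For m > k we shall ensure:

- **(I)** every Y-constant in ρ(s) properly extends s↾k;
- **(II)** ρ(s) < ρ(s↾(m−1)).

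The (0,m)-arrays have no columns and are all admissible. So (II) will give an infinite descending sequence in E, the desired contradiction.

Let m > k and put j = m−k−1. For a sequence τ of length at most j, let s⋆τ be the (k+1, k+1+|τ|)-array obtained by adding the column τ to s↾(k+1+|τ|). When s⋆τ is admissible, put

r(τ) = ρ(s⋆τ).

This value is already defined, because |τ| < m−k. By the induction hypothesis (II), r strictly decreases under proper extension. By (I) and the definition for m = k, all Y-constants in r(τ) properly extend s↾k. Finally, for |τ| < j, the arrays s and s↾(m−1) give the same value r(τ).

*Definition for even k.* Let τ_s be the following sequence of length j. If Φ_k(x) yields an output v by time m, put τ_s(x) = 1+⟨v,d⟩, where d is the least time by which it does so. Otherwise put τ_s(x) = 0. Then s⋆τ_s is admissible. Let x₁ < … < x_l be the positions of the zeros of τ_s, and set

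ρ(s) = list( r(τ_s↾x₁), …, r(τ_s↾x_l), r(τ_s), r(τ_s) ).

*Definition for odd k.* The challenge (val∘s_{k−1})^♯ has length j+1. Let (Z_j,t_j) be its last entry. For z ∈ Z_j write δ_z = (y₀,…,y_l), where l ≤ j. Since δ_z is descending, r(δ_z↾i) is defined for every i ≤ l. Form the weakly decreasing sequence that consists of

- 2y_i copies of r(δ_z↾i) for i = 0,…,l−1 in turn, followed by
- 2y_l + 1 copies of r(δ_z↾l).

Let h(z) be its code under list.

The map h is strictly increasing. For if z < z′, then in either case of (∗) the two sequences agree before the copies of some term r(δ_z↾i), and the sequence for z has fewer copies of that term. Everything after those copies is smaller, so Lemma 4.4 applies.

Let ρ(s) be the result of substituting u(h(z)) for each z ∈ Z_j in t_j.

**Step 4: verification.** Property (I) holds in both cases, since ρ(s) is built from values of r and symbols of Σ + [1].

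If m = k+1, then by (I) every symbol of ρ(s) is below the constant s↾k. Repeated use of clause (ii) gives (II).

Now let m > k+1 and s′ = s↾(m−1). If k is odd, the maps h for s and s′ agree on Z_{j−1}. So (II) follows from t_j < t_{j−1} and Lemma 4.3.

If k is even, put τ = τ_s and τ′ = τ_{s′}. Every nonzero entry of τ′ is unchanged in τ. There are two cases.

- Suppose τ extends τ′. The two lists agree up to the final entries r(τ′), r(τ′) of the list for s′. At that point the list for s has at most one copy of r(τ′), followed by smaller terms.
- Suppose τ and τ′ first differ at x. Then τ′(x) = 0 ≠ τ(x). The lists agree up to the entry r(τ↾x) of the list for s′. At that point the list for s has the value of r at a proper extension of τ↾x, which is smaller.

In both cases Lemma 4.4 gives (II).

Each value of ρ is computed from finitely many earlier values. Its existence, together with (I) and (II), is therefore proved by arithmetical induction on m−k, which is available in ACA₀. ∎

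## 6. From Kruskal's theorem to models of R_n

The next construction adapts the cut constructions of Kirby and Paris [KP] to ω-models.

**Lemma 6.1 (ACA₀⁺).** Let M be a model, ψ a Π¹₂ statement with parameters, A a set, and I ⊆ ℕ nonempty. Let G be a nonempty set of models belonging to M, given by their indices, all of which contain A and satisfy ψ. Suppose that

(†) for all M′ ∈ G, B ∈ M′ and n ∈ I, there is M″ ∈ G with B ∈ M″ ∈ M′ and M″ ⊨ R_n.

Then A belongs to a model that satisfies ψ and R_{n+1} for all n ∈ I.

*Proof.* We construct pairs B_j ∈ M_j ∈ G. Let B₀ be the join of A and the parameters of ψ, and let M₀ ∈ G be arbitrary.

Stage j treats a triple (n,e,i) with n ∈ I and i ≤ j. Every triple is treated infinitely often. If program e does not compute a set from B_i, change nothing. Otherwise call that set W. By (†), choose M′ ∈ G with B_j ∈ M′ ∈ M_j and M′ ⊨ R_n.

- **Case 1:** M′ ⊨ π(W). Put B_{j+1} = B_j ⊕ M′ and M_{j+1} = M_j.
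- **Case 2:** otherwise. Choose U ∈ M′ with M′ ⊨ ∀V ¬π₀(W,U,V). Put B_{j+1} = B_j ⊕ U and M_{j+1} = M′.

All these objects belong to M. Choosing least indices makes the construction a recursion on numbers with an arithmetical step.

Let N consist of the sets computable from some B_j. The B_j increase in Turing degree and the M_j decrease under inclusion. Hence N ⊆ M_j for all j.

There is a computable W for which ACA₀ proves π(W), so Case 1 occurs infinitely often. Thus any finitely many sets of N lie in some M′ ∈ G with M′ ⊆ N. It follows that N is a jump ideal and satisfies the Π¹₂ statement ψ. By ACA₀⁺ we may regard N as a model.

Let n ∈ I and suppose N ⊨ π(W). Consider a stage j that treats n and W. In Case 2 we would have U ∈ N ⊆ M_{j+1} = M′, and hence N ⊨ ¬π(W). So Case 1 occurs, and M′ ∈ N is a model of R_n and π(W). Therefore N ⊨ R_{n+1}. ∎

Define

**β(n):** for every adequate Σ, if K(Σ + [n+1]) then Mod(R_n + K(Σ)).

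For a linear order X and I ⊆ ℕ, let X⊗I be the signature X × I, ordered lexicographically, in which (x,n) has arity n+1.

**Lemma 6.2 (ACA₀).** Let Σ be adequate and I nonempty. Suppose □β(n) holds for all n ∈ I, and K(Σ + X⊗I) holds for all well-orders X. Then Mod(K(Σ) + {R_{n+1} : n ∈ I}) holds.

*Proof.* Fix a set A computing Σ and I.

Let X be a well-order and n ∈ I. The signature Σ + X⊗I + [n+1] embeds into Σ + (X+1)⊗I. So Lemma 4.2 gives K(Σ + X⊗I + [1]). By Proposition 5.1, ACA₀⁺ holds, and

there is a model of K(Σ + X⊗I) containing A and X.

This is a Σ¹₁ property of X. By overspill, some ill-founded linear order X has such a model M. Fix x₀ > x₁ > … in X, and put

Σ_j = Σ + {x ∈ X : x < x_j}⊗I.

Call a model *good* if it contains A and X and satisfies K(Σ_j) for some j. Then M is good, and every good model satisfies K(Σ).

Let M′ be good, with M′ ⊨ K(Σ_j), and let n ∈ I. The signature Σ_{j+1} + [n+1] embeds into Σ_j by sending the last symbol to (x_{j+1},n). So M′ ⊨ K(Σ_{j+1} + [n+1]). Since M′ ⊨ β(n), for every B ∈ M′ there is a model M″ ∈ M′ of R_n + K(Σ_{j+1}) containing B, A and X. This model is good.

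Goodness is arithmetical in the given data, so we can form the set G of good models belonging to M. By the previous paragraph, G is nonempty and satisfies (†). Apply Lemma 6.1 with ψ = K(Σ). ∎

**Proposition 6.3.** ACA₀ proves ∀n β(n).

*Proof.* We use Lemma 2.1. Proposition 5.1 is β(0). Assume □β(n), and let Σ be adequate with K(Σ + [n+2]). By Lemma 4.2, K(Σ + X[n+1]) holds for every well-order X. Lemma 6.2 with I = {n} gives Mod(R_{n+1} + K(Σ)). ∎

**Corollary 6.4 (ACA₀).** For all n ≥ 2, KT_ℓ(n) implies Mod(R_n). Also, KT_ℓ(ω) implies Mod({R_n : n ∈ ℕ}).

*Proof.* By Proposition 6.3, every model satisfies ∀n β(n). Apply Lemma 6.2 with Σ = {o,c}, taking I = {n−1} for the first claim and I = ℕ for the second. Lemma 4.1 supplies the remaining hypothesis. ∎

## 7. The Π¹₃ consequences of BI

We use the following theorem.

**Theorem (Jäger–Strahm [JS]).** Over ACA₀, BI is equivalent to the scheme asserting that every true Π¹₃ statement with parameters holds in a countable coded ω-model of ACA₀.

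Fix a universal Π¹₃ formula π′(W) = ∀U ¬χ(W,U), with χ in Π¹₂. The scheme is equivalent to the single sentence

**Ref:** ∀W (π′(W) → there is a model of π′(W)).

Bar induction for Π¹₂ formulas likewise reduces to one instance. These reductions are primitive recursive, so RCA₀ verifies that BI and ACA₀ + Ref have the same theorems.

**Lemma 7.1 (RCA₀).** For every n, BI proves R_n and KT_ℓ(n).

*Proof.* The formula R_n ∧ π(X) is Π¹₃ after prenexing. Reflecting it turns a BI-proof of R_n into a BI-proof of R_{n+1}. The first claim follows by Σ⁰₁ induction. Since R_{n+1} implies Mod(R_n), the second follows from Proposition 3.4. ∎

The next lemma is a case of the reduction property for ω-model reflection [PL, Lemma 1.3], which follows Beklemishev's reduction property for arithmetic. We need it inside ACA₀⁺, so we include a proof.

**Lemma 7.2 (ACA₀⁺).** Every Π¹₃ sentence provable in BI is provable in ACA₀ + R_n for all sufficiently large n.

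*Proof.* Write the sentence as ∀X ¬ψ(X), with ψ in Π¹₂. Suppose ACA₀ + R_{n+1} + ∃Xψ(X) is consistent for infinitely many n. We show that BI + ∃Xψ(X) is consistent.

Each of these theories proves that there is a model of R_n + ∃Xψ(X). By compactness and completeness, there is a countable structure 𝔄 ⊨ ACA₀ with a number ν exceeding all numerals, and with sets B₀ and M₀, such that

𝔄 ⊨ "M₀ is a model of R_ν and ψ(B₀)".

In the rest of the proof, "model" and "computable" are meant in the sense of 𝔄.

Working outside 𝔄, we construct sets B_j, models M_j containing B_j, numbers ν_j ≥ ν−j, and finite lists Ψ_j of Π¹₂ statements with parameters computable from B_j. We maintain that M_j satisfies R_{ν_j} and Ψ_j. Start with ν₀ = ν and Ψ₀ = {ψ(B₀)}.

Enumerate the sets of 𝔄 as (W_j), each occurring infinitely often. If W_j is not computable from B_j, change nothing at stage j. Otherwise apply R_{ν_j} in M_j to the conjunction of Ψ_j, with B_j as an extra parameter. This gives a model M′ ∈ M_j that contains B_j and satisfies Ψ_j and R_{ν_j−1}.

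- **Case 1:** M′ ⊨ π′(W_j). Put B_{j+1} = B_j ⊕ M′ and keep the other data.
- **Case 2:** otherwise. Choose U ∈ M′ with M′ ⊨ χ(W_j,U). Put B_{j+1} = B_j ⊕ U, M_{j+1} = M′ and ν_{j+1} = ν_j−1, and add χ(W_j,U) to the list.

Let 𝔑 have the same numbers as 𝔄, and let its sets be those computable from some B_j. Arithmetical formulas are absolute between 𝔑 and 𝔄.

As in Lemma 6.1, Case 1 occurs infinitely often. So the sets of 𝔑 are the increasing union of the models M′ used in Case 1. All these models satisfy ACA₀, and each statement in ⋃_j Ψ_j holds in all of them from some point on. Since Π¹₂ statements pass to such unions, 𝔑 satisfies ACA₀ and ⋃_j Ψ_j. In particular, 𝔑 ⊨ ψ(B₀).

Suppose 𝔑 ⊨ π′(W). Choose j such that W = W_j and W is computable from B_j. Case 2 would give 𝔑 ⊨ χ(W,U), which is impossible. So Case 1 puts a model of π′(W) into 𝔑. Hence 𝔑 ⊨ Ref.

The construction is arithmetical in the satisfaction relation of 𝔄, and ACA₀⁺ provides a satisfaction relation for 𝔑. By soundness, BI + ∃Xψ(X) is consistent. ∎

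## 8. Proof of the Main Theorem, and sharpness

Every statement on either side of (1)–(3) implies ACA₀ over RCA₀. The Kruskal statements do so because KT_ℓ(1) is Higman's lemma. The reflection statements do so because ACA₀ is axiomatized over RCA₀ by one Π¹₂ sentence. We may therefore work in ACA₀.

**Proof of (1).** This is Proposition 3.4 together with Corollary 6.4.

**Proof of (2).** The formula KT_ℓ(n) is Π¹₂. So Lemma 7.1 and Π¹₂-RFN(BI) give ∀n KT_ℓ(n).

Conversely, assume ∀n KT_ℓ(n). By Corollary 6.4 we have Mod(R_n) for all n ≥ 2, and hence ACA₀⁺. Suppose BI proves ∀X∃Y φ(k,X,Y), where φ is arithmetical and k is a numeral. By Lemma 7.2, ACA₀ + R_n proves it for some n ≥ 2. Any given X belongs to a model of R_n, and that model contains a Y with φ(k,X,Y).

**Proof of (3).** By Proposition 3.4 and Corollary 6.4, KT_ℓ(ω) is equivalent to Mod({R_n : n ∈ ℕ}). Both this statement and Mod(BI↾Π¹₃) imply ACA₀⁺. In ACA₀⁺, Lemmas 7.1 and 7.2 show that {R_n : n ∈ ℕ} and BI↾Π¹₃ have the same models.

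**Proof of (4).** BI proves each KT_ℓ(n) by Lemma 7.1. Conversely, by Lemma 7.2, a Π¹₂ theorem of BI is provable in ACA₀ + R_n for some n ≥ 2. By (1), it is then provable in RCA₀ + KT_ℓ(n). ∎

**Corollary 8.1.** Over RCA₀, KT_ℓ(ω) implies Mod(∀n KT_ℓ(n)). Consequently, there is an ω-model of ACA₀ + ∀n KT_ℓ(n) in which KT_ℓ(ω) fails. In particular, the separation in [BW] persists when full induction and all true Π¹₁ sentences are added.

*Proof.* A model of all R_n satisfies ∀n Mod(R_n), and hence ∀n KT_ℓ(n) by Proposition 3.4. With Corollary 6.4 this gives the first claim.

Friedman's ω-model incompleteness theorem [Si, VIII.5.6] states that a recursive extension T of ACA₀ that has a countable ω-model also has one containing no coded ω-model of T. Apply it to T = ACA₀ + ∀n KT_ℓ(n). ∎

**Corollary 8.2.** For k ≥ 2, RCA₀ proves KT_ℓ(ω) ↔ Π¹₂-ωRFN(BI↾Π¹_k) if and only if k = 3.

*Proof.* The case k = 3 is part (3).

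Let k = 2. A model M of all R_n satisfies R₁ and the Π¹₂ sentence ∀n KT_ℓ(n). So it satisfies Mod(∀n KT_ℓ(n)). By part (2), provably in ACA₀, every model of ∀n KT_ℓ(n) satisfies BI↾Π¹₂. Hence M ⊨ Mod(BI↾Π¹₂). Thus KT_ℓ(ω) proves the consistency of ACA₀ + Mod(BI↾Π¹₂). By Gödel's second incompleteness theorem, that theory does not prove KT_ℓ(ω).

Let k ≥ 4. Since Ref is Π¹₄, Mod(BI↾Π¹_k) is equivalent to Mod(BI). By Lemma 7.1, a model of BI satisfies every R_{n+1}. These are instances of one Π¹₃ formula, so the model satisfies a single Π¹₃ sentence asserting them all. Reflecting this sentence inside the model gives Mod({R_n : n ∈ ℕ}) there, and hence KT_ℓ(ω). Thus Mod(BI) proves the consistency of ACA₀ + KT_ℓ(ω), and so it does not follow from that theory. ∎
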